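\documentclass[aps,preprint,fleqn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Proton Zemach radius from the hyperfine splitting of hydrogen
with third-order recoil and radiative logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperfine splitting of hydrogen fixes a linear relation between the
Zemach radius $R_p$ of the proton and the polarizability correction
$\delta^{\rm pol}$. We calculate the largest QED terms still missing
from this relation: the logarithmic recoil corrections of relative order
$\alpha^3m/M$, for an arbitrary nuclear magnetic moment, and the two-loop
radiative logarithms of the structure term. We also obtain the
electron-line radiative-recoil correction in closed form. The estimated
QED uncertainty falls from 0.020 to 0.009 ppm, or 0.00024 fm in the radius,
and the relation becomes
$R_p=(1.0091+0.0264\,\delta^{\rm pol}/{\rm ppm})$ fm.
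Current spin-structure data give $R_p=1.038(8)$ fm. This last error comes
from the polarizability input and is not reduced here.
\end{abstract}
\maketitle

\section{Introduction}

Hydrogen masers give the ground-state hyperfine interval to twelve
digits \cite{maser}:
\begin{equation}
\Delta E^{\rm HFS}_{exp}=1\,420\,405\,751.768(1)\ {\rm Hz}.\label{exp}
\end{equation}
Theory cannot follow that far, because the interval depends on the
structure of the proton. Dupays {\it et al.} \cite{dupays} therefore
treated Eq.~\ref{exp} as a measurement of the Zemach radius
\cite{zemach} and found $R_p=1.040(16)$ fm. Later analyses refined the
input \cite{volotka,carlson}. The most precise value of this kind is
1.036(8) fm, obtained by Ruth {\it et al.} \cite{ruth} from new data on
the spin structure functions. With the polarizability of chiral
perturbation theory one finds 1.010(9) fm instead \cite{hlp}.

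The QED side of the problem has recently been revised. Hevler, Maro\'n and
Pachucki \cite{hevler} corrected the relativistic recoil term. Maro\'n,
Pa\'ntak and Pachucki \cite{maron} evaluated numerically the
radiative-recoil terms first estimated by Karshenboim \cite{karsh97}, and
hadronic vacuum polarization was recalculated in Ref.~\cite{hvp}. On this
basis Pascalutsa \cite{pascalutsa} extracted $-38.694(20)$ ppm for the sum
of the Zemach and polarizability terms, including their radiative
corrections. His error stands for the terms missing from the theory, of
which he identifies those of order $\alpha(Z\alpha)^2m/M$ as the largest.

We calculate the logarithmic part of these terms and of those of order
$(Z\alpha)^3m/M$. Both are known for muonium \cite{logs}, but to our
knowledge not for a nucleus with an anomalous magnetic moment. We then
find the radiative factor of the structure term through two-loop
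logarithms, and settle a difference of 0.005 ppm between
Refs.~\cite{maron} and \cite{pascalutsa} by an analytic calculation. These
results halve the QED uncertainty of the method. They do not improve the
polarizability, so the total error of $R_p$ remains that of
Ref.~\cite{ruth}. As usual in this field, the errors assigned to
uncalculated terms are estimates and not bounds.

\section{Hyperfine splitting of the hydrogen ground state}

Let $m$ and $M$ be the electron and proton masses, $m_r$ the reduced mass,
and $\mu=1+\kappa=2.792847$ the proton magnetic moment. We write
\begin{equation}
\Delta E^{\rm HFS}_{th}=E^{\rm F}\left(1+\delta^{\rm QED}
+f_Z\delta^{\rm Z}+f_{\rm pol}\delta^{\rm pol}
+\delta^{\rm recoil}+\delta^{\rm ho}\right),\label{master}
\end{equation}
where
\begin{equation}
E^{\rm F}=\frac{8\alpha^4m_r^3\mu}{3mM}=1\,418\,840.091\ {\rm kHz},
\qquad \delta^{\rm Z}=-2\alpha m_rR_p .
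\end{equation}
The term $\delta^{\rm QED}$ refers to a static point nucleus. Two-photon
exchange gives
\begin{equation}
\delta^{2\gamma}=\delta^{\rm Z}+\delta^{\rm recoil}+\delta^{\rm pol},
\end{equation}
divided as in Refs.~\cite{carlson,alm,ruth}. The factors $f_Z$ and
$f_{\rm pol}$ describe radiative corrections, and $\delta^{\rm ho}$
collects all remaining terms. Photon loops attached only to the proton are
counted as part of its structure. We set $Z=1$ except when naming orders,
and abbreviate
\begin{equation}
a=\frac{\alpha}{\pi},\qquad L=\ln\frac1\alpha,\qquad
U=\frac{\alpha^3m}{\pi M},\qquad N=\frac{\alpha m}{2\pi\mu M}.
\end{equation}
Numerically $L=4.9202$, $U=6.737\times10^{-5}$ ppm and $N=0.22648$ ppm.

\section{Recoil logarithms of third order}

At momenta well below the hadronic scale, the proton couples to the field
through its charge and through
\begin{equation}
H=\frac{\boldsymbol\pi^2}{2M}
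-\frac{e\mu}{2M}\,\boldsymbol\Sigma\cdot{\bf B}
-\frac{e(2\mu-1)}{4M^2}\,\boldsymbol\Sigma\cdot({\bf E}\times\boldsymbol\pi),
\qquad \boldsymbol\pi={\bf p}-e{\bf A}.\label{ham}
\end{equation}
Here $\boldsymbol\Sigma$ are its Pauli matrices and $e^2=\alpha$. There is
also an electron--proton contact interaction \cite{pineda}. Apart from the
contact term, the splitting through order $1/M^2$ therefore has three
parts, proportional to $\mu$, $\mu^2$ and $2\mu-1$. Exact expressions for
them are given in Sec.~IV of Ref.~\cite{hevler}. Radiative corrections on
the electron and photon lines do not change this classification.

Since $E^{\rm F}\propto\mu$, the first part gives a relative correction
that is independent of $\kappa$. We may thus start from muonium and
calculate only the other two parts. For a Dirac nucleus, the terms
containing $L$ at orders $\alpha(Z\alpha)^2m/M$ and $(Z\alpha)^3m/M$ are,
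respectively \cite{logs,eides},
\begin{align}
\delta^{\rm rr}_{\kappa=0}&=U\left[\tfrac{16}{3}L^2
+\left(\tfrac{32}{3}\ln2-\tfrac{431}{90}\right)L\right],\label{mu1}\\
\delta^{\rm r}_{\kappa=0}&=\alpha^2L\,\delta^{2\gamma}
+U\left[-\tfrac23L^2+\left(\tfrac{101}{9}-20\ln2\right)L\right].\label{mu2}
\end{align}
In that case $\delta^{2\gamma}=-3a(m/M)\ln(M/m)$. We have left out the
term $UL$ due to the anomalous moment of the muon, since $\kappa$ will be
kept exactly.

\subsection{Order $\alpha(Z\alpha)^2m/M$}

In the $\mu^2$ and $2\mu-1$ parts, distances larger than $1/m$ first
contribute at relative order $\alpha^2m/M$. One order higher, a radiative
correction can affect the logarithm only through the magnetic and
spin-orbit couplings of the electron,
\begin{equation}
c_F=1+a/2,\qquad c_S=1+a .
\end{equation}
Its other effects at these distances, such as the Lamb-shift potential,
carry two more powers of $\alpha$.

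The relevant operators are derived in Sec.~VI of Ref.~\cite{hevler}. In
units of $\alpha^2m/M$, the $\mu^2$ logarithm is $\frac74\mu L$. It comes
from the spin-spin interaction taken twice, and so is proportional to
$c_F^2$. The $2\mu-1$ logarithm comes from
\begin{equation}
\frac{2\mu-1}{4\mu}\left\langle
c_S\,\frac{\pi}{2}\,p^i\delta^{ij}_\perp({\bf r})\,p^j
+\frac{c_F}{r^4}\right\rangle ,
\end{equation}
written in atomic units. The first operator joins the spin-orbit vertices
of the two particles. The second joins the spin-orbit vertex of the proton
to the magnetic moment of the electron.

For $c_F=c_S=1$ the matrix element contains $-7L$ \cite{hevler}. Of this,
$\langle r^{-4}\rangle=4\int_\alpha^\infty dr\,e^{-2r}/r^2$ supplies $-8L$,
so the first operator supplies $+L$. The two parts together are
\begin{equation}
\alpha^2\frac mM L\left[\frac74c_F^2\,\mu
+\left(\frac{c_S}{4}-2c_F\right)\frac{2\mu-1}{\mu}\right].
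\end{equation}
The term linear in $a$ is $UL\,[\frac74\mu-\frac34(2\mu-1)/\mu]$. Its value
at $\mu=1$ is already contained in Eq.~\ref{mu1}. Adding the rest gives
\begin{equation}
\delta^{\rm rr}=U\left[\frac{16}{3}L^2+\left(\frac{32}{3}\ln2
-\frac{431}{90}+\frac{7\kappa}{4}-\frac{3\kappa}{4(1+\kappa)}\right)L\right].
\label{rr}
\end{equation}
For hydrogen, $\delta^{\rm rr}=155.0\,U=0.0104$ ppm.

\subsection{Order $(Z\alpha)^3m/M$}

We separate three ranges of the frequency $\omega$ of the exchanged photons.

For $\omega\gtrsim m$ the interaction is local. Its leading term is the
contact operator that produces $\delta^{2\gamma}$. At $r\sim1/m$ the Dirac
density exceeds the Schr\"odinger one by the factor
$(m\alpha r)^{-\alpha^2}\simeq1+\alpha^2L$. This gives
$\alpha^2L\,\delta^{2\gamma}$ for any nucleus. Local terms with two
derivatives have only power singularities in their $S$-state matrix
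elements and give no logarithm.

For $\omega\sim m\alpha^2$, instantaneous potentials contribute at even
relative orders in $\alpha$. Retardation begins with the spin-independent
electric-dipole shift of order $m\alpha^5$. Its corrections of relative
order $\alpha^2$ that involve both spins contain a single magnetic vertex
of the proton. They are linear in $\mu$ and are included in Eq.~\ref{mu2}.

For $\omega\sim m\alpha$, binding in the intermediate state is negligible
at the order considered. Each particle responds through its free
low-energy Compton amplitude \cite{low}, and the result is a
spin-dependent potential of the Casimir--Polder type \cite{cp}. We now
calculate it.

In the gauge $A^0=0$, let $H_1$ be the terms of Eq.~\ref{ham} of order
$e/M$, and let $K=\int H_1dt$. The transformation $e^{-iK}$ removes $H_1$
and adds $\frac i2[K,H_1]$. Together with the spin-orbit term quadratic in
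the field, this gives the spin-dependent two-photon coupling
\begin{equation}
H_2=\frac{\alpha}{4M^2}\,\boldsymbol\Sigma\cdot\left[
\mu^2\,{\bf B}\times{\bf C}-(2\mu-1)\,{\bf E}\times{\bf D}
+2\mu\,({\bf D}\cdot\nabla){\bf C}\right],\label{h2}
\end{equation}
where ${\bf D}=\int{\bf E}\,dt$, ${\bf C}=\int{\bf B}\,dt$, and a total time
derivative has been dropped. For a plane wave $H_2$ is proportional to
$\mu^2-(2\mu-1)=\kappa^2$, as the low-energy theorem requires. For the
electron one replaces $M,\mu,\boldsymbol\Sigma$ by $m,1,\boldsymbol\sigma$.

For the proton we need only the first two terms of Eq.~\ref{h2}. At
imaginary frequency $i\xi$ they are magnetic and electric dipole
polarizabilities,
\begin{equation}
\chi^{ik}=\frac{2\eta}{\xi}\,\epsilon^{ijk}\Sigma^j,\qquad
\eta_M=\frac{\alpha\mu^2}{4M^2},\qquad
\eta_E=-\frac{\alpha(2\mu-1)}{4M^2}.
\end{equation}
Each contributes
$V=-(2\pi)^{-1}\int_0^\infty d\xi\,{\rm tr}(\chi{\cal G})$, where
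${\cal G}{\bf d}$ is the field that the electron scatters back to a dipole
${\bf d}\,e^{\xi t}$ at the origin. The electron version of Eq.~\ref{h2}
gives
\begin{equation}
{\bf d}'\cdot{\cal G}{\bf d}=\frac{\alpha}{2m^2\xi}\,\boldsymbol\sigma\cdot
\left[{\bf B}\times{\bf B}'-{\bf E}\times{\bf E}'
+\frac{({\bf E}\cdot\nabla){\bf B}'+({\bf E}'\cdot\nabla){\bf B}}{\xi}\right].
\label{green}
\end{equation}
The fields are taken at the electron. With $g=e^{-\xi r}/r$ and the matrix
$T=(\nabla\nabla-\xi^2)g$, they are
\begin{align*}
&\text{electric dipole:}& {\bf E}&=T{\bf d},&{\bf B}&=\xi\nabla g\times{\bf d},\\
&\text{magnetic dipole:}& {\bf B}&=T{\bf d},&{\bf E}&=-\xi\nabla g\times{\bf d}.
\end{align*}
The primed fields follow from ${\bf d}\to{\bf d}'$ and
$\xi\nabla g\to-\xi\nabla g$.

Averaging over directions produces a factor
$\boldsymbol\sigma\cdot\boldsymbol\Sigma/3$. It multiplies the bracket of
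Eq.~\ref{green}, contracted with ${\bf d}\times{\bf d}'$ and summed over
basis vectors ${\bf d},{\bf d}'$. Three contractions occur. With $u=\xi r$,
and in units of $e^{-2u}/r^6$, they are
\begin{align}
w_1&=({\rm tr}\,T)^2-{\rm tr}\,T^2=2(1+u+u^2)(u^2-3u-3),\nonumber\\
w_2&=-2\xi^2(\nabla g)^2=-2u^2(1+u)^2,\\
w_3&=-4\,{\rm tr}(T\,\nabla\nabla g)=-8(1+u)(3+3u+2u^2).\nonumber
\end{align}
The electric dipole gives $w_E=w_2-w_1+w_3$. For the magnetic dipole,
${\bf E}\cdot\nabla$ acts as a rotation, and the gradient term contracts to
a multiple of $2\,{\rm tr}\,T-2\,{\rm tr}\,T=0$. Hence $w_M=w_1-w_2$, and
\begin{equation}
V=\frac{\alpha\,\boldsymbol\sigma\cdot\boldsymbol\Sigma}{6\pi m^2r^5}
\sum_{j=E,M}\eta_j\int_0^\infty\frac{du}{u^2}\,e^{-2u}w_j(u).
\end{equation}

The exact recoil formulas prescribe symmetric integration around
$\omega=0$ \cite{hevler}, which here means the finite part. There is no
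$1/u$ singularity, and the finite part of
$\int_0^\infty du\,(1+2u)e^{-2u}/u^2$ is $-2$. The integral equals 9 for
$w_M=-6(1+2u)-8u^2+4u^4$, and 24 for $w_3=-24(1+2u)-40u^2-16u^3$. It is
therefore 15 for $w_E$, so that
\begin{equation}
V=\frac{\alpha^2\,\boldsymbol\sigma\cdot\boldsymbol\Sigma}{24\pi m^2M^2r^5}
\left[9\mu^2-15(2\mu-1)\right].
\end{equation}

Between the hyperfine levels $\boldsymbol\sigma\cdot\boldsymbol\Sigma$
changes by 4. The logarithmic part of $\langle r^{-5}\rangle$, cut off at
$r\sim1/m$, is $8(m\alpha)^5L$. The relative correction is thus
$UL\,[9\mu^2-15(2\mu-1)]/(2\mu)$. Subtracting its value at $\mu=1$ and
adding Eq.~\ref{mu2}, we obtain
\begin{equation}
\delta^{\rm r}=\alpha^2L\,\delta^{2\gamma}+U\left[-\frac23L^2+
\left(\frac{101}{9}-20\ln2+\frac{9\kappa}{2}
-\frac{15\kappa}{2(1+\kappa)}\right)L\right].\label{r}
\end{equation}

The second term is $-13.1\,U=-0.0009$ ppm. The Zemach part of the first
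term belongs to the relativistic finite-size correction of
Ref.~\cite{hevler} and must not be counted again. The rest of that term is
0.0017 ppm, so Eq.~\ref{r} adds 0.0008 ppm.

Terms without $L$ remain unknown in Eqs.~\ref{rr} and \ref{r}. Partial
results for muonium are $-40\,U$ and $+40\,U$ \cite{codata}. We allow
$\pm50\,U$ in each equation.

\section{Radiative corrections to two-photon exchange}

For either particle, of mass $m_j$, we combine the spin structure functions
into $g_\perp=g_1+g_2$ and $g_\parallel=g_1-Q^2g_2/\nu^2$, with elastic
parts included. Here $\nu$ is the photon energy and $x=Q^2/(2m_j\nu)$. At
Euclidean momentum $Q$, with $c=Q_0/Q$, the forward Compton amplitudes are
\begin{equation}
A^j_{\perp,\parallel}=\int_0^1
\frac{2g^j_{\perp,\parallel}(x,Q^2)\,dx}{Q^2/(4m_j^2)+x^2c^2}.\label{disp}
\end{equation}
In this notation the two-photon formula, Eq.~(44) of Ref.~\cite{maron},
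reads
\begin{equation}
\delta=N\int\frac{dQ^2}{4m^2}\left\langle
2A^p_\perp A^e_\perp+c^2A^p_\parallel A^e_\parallel\right\rangle.\label{tpe}
\end{equation}
The average is over the four-dimensional sphere. The power divergence at
$Q=0$ reproduces a lower order and is dropped.

\subsection{Zemach and polarizability terms}

For $Q\gg m$, Eq.~\ref{disp} and the sum rule $\int g_2^e\,dx=0$ reduce both
electron amplitudes to $4m^2\Gamma/Q^2$, where $\Gamma=2\int g_1^e\,dx$.
This limit does not depend on $c$. Corrections to the electron line and to
the photon propagators therefore multiply the integrand by one function,
\begin{equation}
f=\Gamma/(1-\Pi)^2,
\end{equation}
whether the intermediate hadronic state is elastic or inelastic.

Let $\ell=\ln(Q^2/m^2)$. Omitting constants of order $a^2$, the electron
vacuum polarization is $\Pi=a(\ell/3-5/9)+a^2\ell/4$. The moment $\Gamma$
is the product of the coefficient $1-3a(Q)/4$ and the matrix element of the
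axial current, which is $1-a/2$ at one loop. The coupling obeys
$da/d\ell=a^2/3$, and the axial anomaly gives the matrix element the
logarithmic derivative $-3a^2/4$ \cite{kodaira}. Thus
$\Gamma=1-5a/4-a^2\ell$, and
\begin{equation}
f=1+a\left(\frac{2\ell}{3}-\frac{85}{36}\right)
+a^2\left(\frac{\ell^2}{3}-\frac{22\ell}{9}+{\rm const}\right).\label{f}
\end{equation}

The first-order term is known for the Zemach correction \cite{karsh97}. Its
vacuum-polarization part was applied to the chiral polarizability in
Ref.~\cite{hlp}. The second-order term can be checked against muonium.
There the uncorrected integrand is $-3N\,d\ell$ for $m\ll Q\ll M$, and
$Q\sim M$ adds $-9N$. Weighting with Eq.~\ref{f} gives
$2Na^2[-\frac43\ln^3(M/m)+\frac43\ln^2(M/m)]$, the known three-loop
result \cite{eides}.

The Zemach integrand is $dQ\,(1-G_EG_M/\mu)/Q^2$. For dipole form factors
with scale $\Lambda=35/(8R_p)$, its Mellin transform gives the mean and
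variance of $\ell$ in terms of the digamma function $\psi$:
\begin{equation}
\bar\ell=\ln\frac{\Lambda^2}{m^2}+\psi(-\tfrac12)-\psi(\tfrac92)=13.44,
\qquad {\rm var}\,\ell=\psi'(-\tfrac12)+\psi'(\tfrac92)=9.18 .
\end{equation}
We have used $R_p=1.038$ fm, on which the factor depends only
logarithmically. Then
\begin{equation}
f_Z=1+0.015324+0.000164=1.01549(18).\label{fz}
\end{equation}

The error has three sources. We allow $3\alpha^2$ for the uncalculated
binding correction of relative order $\alpha(Z\alpha)$; its coefficient is
$-1.8$ for the Fermi term and $-2.2$ for the finite-size Lamb shift
\cite{eides}. We allow $10a^2$ for the constant in Eq.~\ref{f}. Finally,
monopole or Gaussian form factors with the same $R_p$ would shift
$\bar\ell$ by about 0.07, and we take half of this.

For the polarizability we take an effective $Q$ between 0.1 and 0.7 GeV,
or $\ell=12.5(2.0)$, which gives $f_{\rm pol}=1.014(3)$. Muonic and hadronic
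vacuum polarization, together 0.132 ppm \cite{maron,hvp}, carry the factor
$\Gamma/(1-\Pi)^3$. With the same range of $\ell$ they increase by
$0.132\,a(\ell-35/12)=0.003(1)$ ppm.

\subsection{Recoil term}

The recoil integrand extends down to $Q\sim m$, so Eq.~\ref{f} does not
suffice for it. We calculate its electron-line correction exactly in
$\kappa$, setting $m=1$.

For $Q\ll M$ the proton Born amplitudes contain a term proportional to
$\delta(c)$, which gives the nonrecoil correction. The next terms are
$A^p_\perp=\mu/c^2+\kappa$ and $A^p_\parallel=\mu^2/c^2-\kappa^2$, with
$1/c^2$ understood as a finite part. Put $v^2=1+Q^2/\nu^2$. The averages of
$c^{-2}$, 1 and $c^2$, each divided by $1+(v^2-1)c^2$, are $-2v$, $2/(1+v)$
and $1/(1+v)^2$.

We change variables to $x$ and $\theta$, where
\[
v=\coth\frac\theta2,\qquad t=\frac1v,\qquad z=e^{-\theta},\qquad
h=4\sinh^2\frac\theta2,\qquad Q^2=x^2h,\qquad \nu=\frac{xh}{2}.
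\]
The low-momentum part of Eq.~\ref{tpe} becomes
\begin{equation}
N\int d\theta\left\{\left[-4\mu v^2+2\kappa(1+z)\right]J_\perp
+\left[\mu^2(1+z)-\tfrac14\kappa^2(1-z^2)\right]J_\parallel\right\},
\label{lowq}
\end{equation}
where $J_i=\int2g^e_i\,dx$ at fixed $\theta$. At tree level $J_i=1$.

For $x<1$ the one-loop structure functions are the discontinuities of
Eqs.~(73) and (74) of Ref.~\cite{maron}. Define $W=1+\nu$, $P=v\nu$,
$s=1+hx(1-x)$ and $\lambda=\ln[(W+P)/(W-P)]$. Then $2g^e_i=aG_i/(2v)$, with
\begin{align}
G_\perp&=G_0-G_1,\nonumber\\
G_\parallel&=G_0+2G_1+vW\frac{s-1}{s^2}+4v
-\left(3-x+\frac2\nu\right)\lambda,\\
G_0&=\frac{4(W\lambda-2P)}{s-1},\qquad
G_1=\frac{s-1}{2P^2}\left[\left(W-\tfrac12\right)\lambda-2P+\frac{PW}{s}\right].
\nonumber
\end{align}
The $x$ integrals follow from $\partial_x\lambda=2\sinh\theta/s$ and
$\lambda(x)+\lambda(1-x)=2\theta$. In terms of
\[
\Phi=\int_0^1\frac{\lambda\,dx}{x}=\int_0^\theta\phi\coth\frac\phi2\,d\phi,
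\qquad \Psi=\int_0^\theta\phi\tanh\frac\phi2\,d\phi,
\]
they are
\begin{align*}
\int_0^{1-\epsilon}\frac{G_0}{2v}\,dx
&=-t\Phi-2(\theta\coth\theta-1)\ln\epsilon,\\
j_1\equiv\int_0^1\frac{G_1}{v}\,dx
&=\tfrac14t(1-t^2)\Phi+\tfrac12\theta t^3-t^2 .
\end{align*}
The other terms of $G_\parallel/(2v)$ give $2-\theta t-\Phi/\sinh\theta$.

The standard Dirac form factor and soft-photon emission for $1-x<\epsilon$
cancel $\ln\epsilon$. Their sum with the $G_0$ integral is
\[
j_0=2(\theta\coth\theta-1)(1+\ln h)+1+\theta\coth\theta
-\tfrac12\theta t-(2\Psi+\Phi)\coth\theta-t\Phi .
\]
The Pauli form factor $a\theta/(2\sinh\theta)$ enters $J_\perp$ and
$J_\parallel$ with weights $1-h/4$ and 2. Hence $J_i=1+aj_i$, where
\begin{equation}
j_\perp=j_0-\frac{j_1}{2}+\frac{\theta}{2\sinh\theta}-\frac{\theta t}{4},
\qquad
j_\parallel=j_0+j_1+2-\theta t+\frac{\theta-\Phi}{\sinh\theta}.
\end{equation}

We cut Eq.~\ref{lowq} at $Q^2=e^\Theta$, with $1\ll e^\Theta\ll M^2$. This
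means $\theta<\Theta-2\ln x$. In the strip $\theta>\Theta$ we may use
$\lambda=\theta+\ln[x/(1-x)]$ and
\begin{align*}
\frac{G_\perp}{2}&=\left(\frac{1}{1-x}-\frac{1-x}{2}\right)(\lambda-2)-\frac14,\\
\frac{G_\parallel}{2}&=\frac{1+x^2}{2(1-x)}(\lambda-2)+x-\frac12+\frac{1}{4(1-x)}.
\end{align*}
The $\Theta$-independent parts of the strip integrals are
$2\zeta(3)-7\pi^2/12$ and $2\zeta(3)-\pi^2/3-1$, respectively.

The integrals over $\theta<\Theta$ reduce by parts to standard Euler sums.
Equation~\ref{lowq} contains four of them, with integrands $v^2J_\perp$,
$(1+z)J_\perp$, $(1+z)J_\parallel$ and $(1-z^2)J_\parallel$. With the strip
included, each equals $(1-\frac54a)\Theta+I_k^0+aI_k$, where
$I^0=(-2,1,1,-\frac12)$ and
\begin{align}
I_1&=-\tfrac{55}{16}\zeta(3)-\tfrac{17}{8}\pi^2\ln2+\tfrac38\pi^2+\tfrac32,\nonumber\\
I_2&=\tfrac{19}{8}\zeta(3)-\tfrac74\pi^2\ln2+\tfrac43\pi^2-\tfrac12,\nonumber\\
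I_3&=-\tfrac74\zeta(3)-\tfrac52\pi^2\ln2+\tfrac52\pi^2-1,\\
I_4&=5\zeta(3)-2\pi^2\ln2+\tfrac{13}{6}\pi^2-9.\nonumber
\end{align}

Above the cut, the correction is $-\frac54a$ times the uncorrected integral.
That integral is $\delta^{\rm recoil}$ minus the tree part of
Eq.~\ref{lowq}. In the sum of the two regions $\Theta$ cancels, and $I_k$
is replaced by $I_k+\frac54I_k^0$. Up to powers of $m$ over the hadronic
scale, we find
\begin{equation}
\delta^{\rm se}=-\tfrac54a\,\delta^{\rm recoil}
+aN\left(K_0+K_1\kappa+K_2\kappa^2\right),\label{se}
\end{equation}
with
\begin{align*}
K_0&=12\zeta(3)+6\pi^2\ln2+\pi^2+\tfrac{17}{4}=69.591,\\
K_1&=15\zeta(3)+\tfrac{37}{6}\pi^2+6=84.893,\\
K_2&=-3\zeta(3)-2\pi^2\ln2+\tfrac{47}{24}\pi^2+\tfrac{85}{32}=4.696 .
\end{align*}
Proton structure enters only through $\kappa$ and $\delta^{\rm recoil}$.

For a Dirac nucleus, Eq.~\ref{se} becomes
\[
2aN\left[\tfrac{15}{4}\ln(M/m)+6\zeta(3)+3\pi^2\ln2
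+\tfrac12\pi^2+\tfrac{17}{8}\right],
\]
which is exactly the known muonium result \cite{eides}. A term linear in
the nuclear anomalous moment also occurs within the three-loop muonium
calculation of Ref.~\cite{egs04}.

For hydrogen, $\delta^{\rm se}=0.1246-0.0153=0.109$ ppm, whereas the
numerical value in Ref.~\cite{maron} is 0.104 ppm. Our result accounts for
the total recoil entry of Ref.~\cite{pascalutsa}, since
$5.269+0.109-0.032=5.346$ ppm.

\section{Zemach radius of the proton}

Table~\ref{tab} lists the terms of Eq.~\ref{master} other than the Zemach
and polarizability contributions.

\begin{table}[h]
\caption{Contributions to the ground-state splitting of hydrogen, in ppm of
$E^{\rm F}$. The error of $\delta^{\rm recoil}$ comes from the form factors
and is kept out of the sum. The other errors are our estimates.}
\label{tab}
\begin{tabular}{|l|r|r|l|}
\hline
 & magnitude & uncertainty & source\\ \hline
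$\delta^{\rm QED}$ & 1136.092 & 0.001 & \cite{hevler}\\
$\delta^{\rm recoil}$ & 5.269 & $^{+0.017}_{-0.004}$ & \cite{alm,hevler}\\
relativistic recoil & 0.575 & & \cite{hevler}\\
relativistic finite size & $-0.029$ & 0.001 & \cite{hevler}\\
recoil with an electron loop & $-0.032$ & 0.002 & \cite{maron}\\
muon and hadron loops, weak force & 0.190 & 0.002 & \cite{maron,hvp,hevler}\\
\hline
electron-line recoil & 0.109 & & Eq.~\ref{se}\\
$\alpha(Z\alpha)^2m/M$ & 0.010 & 0.0034 & Eq.~\ref{rr}\\
$(Z\alpha)^3m/M$ & 0.001 & 0.0034 & Eq.~\ref{r}\\
correction to muon and hadron loops & 0.003 & 0.001 & Sec.~IV\,A\\
\hline
sum & 1142.188 & 0.006 & \\
$\Delta E^{\rm HFS}_{exp}/E^{\rm F}-1$ & 1103.480 & $<0.001$ & Eq.~\ref{exp}\\
\hline
\end{tabular}
\end{table}

The difference of the last two rows is
\begin{equation}
f_Z\delta^{\rm Z}+f_{\rm pol}\delta^{\rm pol}=-38.708(6)\ {\rm ppm}.
\end{equation}
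This replaces the value $-38.694(20)$ ppm of Ref.~\cite{pascalutsa}, whose
error likewise excludes that of $\delta^{\rm recoil}$. The error of $f_Z$
adds 0.007 ppm, so the whole QED uncertainty is 0.009 ppm. In the full
two-photon term the error of $\delta^{\rm recoil}$ cancels almost entirely,
and
\begin{equation}
\delta^{2\gamma}=-32.847(10)\ {\rm ppm}.
\end{equation}

With $2\alpha m_r=37.7740$ ppm/fm we obtain
\begin{equation}
R_p=\left[1.00910\,(24)_{\rm QED}\,(^{+44}_{-10})_{\rm recoil}
+0.02643(8)\,\frac{\delta^{\rm pol}}{\rm ppm}\right]{\rm fm}.\label{result}
\end{equation}
The data-driven value $\delta^{\rm pol}=1.09(31)$ ppm \cite{ruth} gives
\begin{equation}
R_p=1.038(8)\ {\rm fm}.
\end{equation}
The chiral value $0.12(35)$ ppm \cite{hlp} gives 1.012(9) fm. The
dispersive form-factor radius 1.054(3) fm \cite{lhm} would require
$\delta^{\rm pol}=1.70(11)$ ppm. The new terms move $R_p$ by less than
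0.001 fm, so they cannot explain the differences among these values.

\section{Hyperfine splitting of muonic hydrogen}

Equations~\ref{rr} and \ref{r} also hold for muonic hydrogen, to first
order in $m_\mu/M$ and with electron loops treated separately. Their terms
proportional to $U$ add up to $141.9\,U$. This is 0.0096 ppm in hydrogen
and 2.0 ppm in muonic hydrogen, where higher powers of the mass ratio may
change it by tens of percent. The effect exceeds the 1 ppm accuracy sought
by the experiments and will be needed to interpret them.

It has little influence on predictions scaled from hydrogen. Including
these terms in hydrogen lowers the scaled structure correction by 1.8 ppm,
which nearly cancels their direct contribution. The prediction
182.6224(36) meV of Ref.~\cite{pascalutsa} is therefore unaffected within
its error. A radius extracted from the muonic interval alone would carry a
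polarizability error of about 0.007 fm with the input of Ref.~\cite{ruth}.
Such a measurement would mainly test the consistency of that input, as
anticipated in Ref.~\cite{dupays}.

\section{Conclusions}

We have obtained the recoil corrections of relative orders
$\alpha^3(m/M)\ln^2\alpha$ and $\alpha^3(m/M)\ln\alpha$ for an arbitrary
nuclear magnetic moment, the two-loop radiative logarithms of the structure
term, and the electron-line radiative-recoil correction in closed form.
They reduce the estimated QED uncertainty of the Zemach radius extracted
from hydrogen from 0.00052 to 0.00024 fm. The total error is still
0.008 fm and is set by the polarizability. Any better value of that
correction can be inserted directly into Eq.~\ref{result}.

\end{document}
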